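\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\Orb{\mathcal O}
\def\Gm{GL(m,\mathbb R)}
\def\dist{\operatorname{dist}}
\def\Id{\mathrm{Id}}
\def\e{\varepsilon}

\begin{document}

\title[Liv\v{s}ic Theorem without ergodic theory]
{Liv\v{s}ic Theorem for matrix cocycles\\ without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Kalinin's theorem that a H\"older
$\Gm$ cocycle with trivial periodic data, over a transitive homeomorphism
with the closing property, is a coboundary with a transfer function of the
same H\"older exponent. No invariant measures are used. Subexponential
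growth of the cocycle, which is the main difficulty, follows from the
pigeonhole principle and one telescoping sum, and the same sum then gives
the H\"older estimate. The argument also shows, without transitivity, that
a cocycle with bounded periodic data is bounded.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $f:X\to X$ be a hyperbolic dynamical system and let $A$ be a H\"older
function on $X$ with values in a group $G$. One calls $A$ a
{\em coboundary} if $A(x)=C(fx)C(x)^{-1}$ for some continuous $C:X\to G$.
In this case the products $\A(x,n)=A(f^{n-1}x)\cdots A(fx)A(x)$ equal
$C(f^nx)C(x)^{-1}$, and so $A$ has {\em trivial periodic data}:
\begin{equation}\label{trivial}
\A(p,n)=\Id \qquad\text{whenever } f^np=p,\ \ n\in\N .
\end{equation}
Liv\v{s}ic \cite{Liv1,Liv2} proved the converse for Abelian $G$. For general
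matrix groups it was known for a long time only under additional
restrictions on the growth of $\A(x,n)$, see for instance \cite{BN,PW,LW}.
Kalinin \cite{K} removed these restrictions by showing that \eqref{trivial}
itself forces the growth to be subexponential.

The proofs of this growth estimate that we know of all go through invariant
measures. Kalinin approximates the Lyapunov exponents of an ergodic measure
by those of periodic orbits, using the Oseledets theorem, Lyapunov norms,
and invariant cones. He then returns to uniform estimates by a theorem of
Schreiber \cite{S}. The simplest earlier proof known to us, and the closest
to ours, is due to Grabarnik and Guysinsky \cite{GG}. It avoids the
Oseledets theorem and works in Banach rings, but it relies on the ergodic
theorems of Birkhoff and Kingman, on Schreiber's theorem, and on a lemma of
Karlsson and Margulis \cite{KM}. Kalinin and Sadovskaya \cite{KS1} combine
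the two approaches to treat Banach cocycles. A recent simplification of
periodic approximation \cite{BLR} assumes that the cocycle has holonomies
and again uses the Oseledets theorem.

\vskip.2cm

In this paper we prove Kalinin's theorem in full by a direct argument with
finite orbit segments. Beyond basic facts about compact metric spaces and
matrix norms, we use only Fekete's lemma: if $a_{n+k}\le a_n+a_k$ for all
$n,k\in\N$, then $a_n/n$ tends to $\inf_n a_n/n$. Hyperbolicity enters
through the following property.

\vskip.2cm

\noindent{\bf Definition.} A homeomorphism $f$ of a metric space $X$ has the
{\em closing property} if there are constants $c,\lambda,\delta_0>0$ for
which the following holds. Whenever $n\in\N$ and
$\delta=\dist(x,f^nx)<\delta_0$, some point $p=f^np$ satisfies
\begin{equation}\label{closing}
\dist(f^ix,f^ip)\le c\,\delta\,e^{-\lambda\min\{i,n-i\}},
\qquad i=0,\dots,n.
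\end{equation}
We say that such a point $p$ {\em closes} the segment $x,fx,\dots,f^nx$.

\vskip.2cm

Anosov diffeomorphisms, locally maximal hyperbolic sets, and subshifts of
finite type have this property \cite{KH}. The definition in \cite{K} asks,
in addition, for a point $y$ whose orbit approaches that of $p$ in forward
time and that of $x$ in backward time. We do not need this point, so the
next statement includes \cite[Theorem 1.1]{K}. By {\em transitivity} we mean
that some orbit $\{f^nz\}_{n\in\Z}$ is dense.

\begin{theorem}[Kalinin]\label{livsic}
Suppose that $X$ is a compact metric space and $f:X\to X$ is a transitive
homeomorphism with the closing property. If an $\alpha$-H\"older function
$A:X\to\Gm$ satisfies \eqref{trivial}, then
\begin{equation}\label{C}
A(x)=C(fx)\,C(x)^{-1},\qquad x\in X,
\end{equation}
for some $\alpha$-H\"older function $C:X\to\Gm$.
\end{theorem}

\noindent{\bf Remark.} The values of the function $C$ that we construct are
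limits of values of the cocycle. Hence, as in \cite{K}, they lie in any
closed subgroup containing $A(X)$.

\vskip.2cm

Our estimates need only a bound on the periodic data, and so they also give
the following result. For transitive $f$ it is \cite[Theorem 1.2]{K}; see
\cite{KS2} for Banach cocycles over hyperbolic systems.

\begin{theorem}\label{bound}
Suppose that $X$ is a compact metric space, $f:X\to X$ is a homeomorphism
with the closing property, and $A:X\to\Gm$ is H\"older. If the norms
$\|\A(p,n)^{\pm1}\|$ are bounded over all $p\in X$ and $n\in\N$ with
$f^np=p$, then the norms $\|\A(x,n)^{\pm1}\|$ are bounded over all $x\in X$
and $n\in\Z$.
\end{theorem}

Both theorems rest on the growth estimate below. The statement is known from
\cite[Theorem 1.3]{K} and \cite{GG}. Its proof in Section \ref{proof-slow}
is the main contribution of this paper.

\begin{theorem}\label{slow}
Suppose that $X$ is a compact metric space, $f:X\to X$ is a homeomorphism
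with the closing property, and $A:X\to\Gm$ is H\"older. If there is $D$ such
that $\|\A(p,n)\|\le D$ whenever $f^np=p$, $n\in\N$, then for each $\e>0$
there is $c_\e$ such that
$$
\|\A(x,n)\|\le c_\e\,e^{\e n}\qquad\text{for all } x\in X,\ n\ge0 .
$$
\end{theorem}

The idea is as follows. Suppose that the maximal exponential growth rate of
the cocycle is positive. By the pigeonhole principle, {\em every} long orbit
segment contains an almost closed piece which occupies a fixed fraction of
it. Close this piece and remove $k$ steps from each end, where $k$ is a small
fixed fraction of the length. The product along the remaining part of the
periodic orbit is far below the maximal size, because only $2k$ factors are
missing from a full period. The remaining part of the original piece is
exponentially close, in $k$, to the periodic orbit, so its product also falls
short of the maximal size by an exponential factor. Thus all segments lose a
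definite amount of growth rate, which is impossible.

Several ingredients come from earlier work. Comparing two products by a
telescoping sum, bounding its terms by the maximal growth rate, and giving up
a small fraction of a periodic orbit all appear in \cite{GG}, see also
\cite{KS1}. There, ergodic theory serves to select a recurrent segment with a
large product and to make the error small {\em relative to that product}. We
prove upper bounds for all segments instead, so no selection is needed. The
construction of $C$ along a dense orbit is Liv\v{s}ic's, and it is well known
that slow growth suffices to carry it out \cite{BN,LW,K}. We include this
part so that the proof is complete.

\vskip.2cm

\noindent{\bf Remark.} Kalinin also proves periodic approximation of all
Lyapunov exponents, and a growth estimate in terms of the eigenvalues of
$\A(p,n)$ rather than the norms \cite[Theorems 1.4 and 1.3]{K}. We neither
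use nor reprove these two results.

\vskip.2cm

\noindent{\bf Remark.} Finite dimensionality plays no role below. The proofs
apply to the group of invertible elements of a unital Banach algebra, a case
covered by \cite{GG}. One only replaces the function $\tilde A$ of
Section \ref{cocycles} by $A^{-1}$, regarded as a function with values in the
opposite algebra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cocycles over $\Z$ actions}\label{preliminaries}

Here we fix the notation and record the telescoping estimate. From now on $X$
is a compact metric space, $f$ is a homeomorphism of $X$ with the closing
property, and $A:X\to\Gm$ satisfies
$\|A(x)-A(y)\|\le H\dist(x,y)^\alpha$, where $\|\cdot\|$ is the Euclidean
operator norm.

\subsection{Cocycles}\label{cocycles}

The {\em cocycle} generated by $A$ is given by $\A(x,0)=\Id$ and
$$
\A(x,n)=A(f^{n-1}x)\cdots A(x),\qquad \A(x,-n)=\A(f^{-n}x,n)^{-1},
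\qquad n\in\N .
$$
We denote the product along the orbit of $x$ from time $i$ to time $j$ by
$$
\A_x(j,i)=\A(f^ix,j-i)=\A(x,j)\,\A(x,i)^{-1}.
$$
Thus $\A_x(n,0)=\A(x,n)$, and $\A_x(l,j)\,\A_x(j,i)=\A_x(l,i)$ for all
$i,j,l\in\Z$.

By compactness there is $r\ge0$ such that $\|A(x)^{\pm1}\|\le e^r$ for all
$x$. The identity
\begin{equation}\label{inverse}
P^{-1}-Q^{-1}=P^{-1}(Q-P)\,Q^{-1}
\end{equation}
then shows that the inverse transpose $\tilde A(x)=(A(x)^{-1})^T$ is also
$\alpha$-H\"older. It generates the cocycle $(\A(x,n)^{-1})^T$. Since
transposition preserves the norm, applying an estimate to $\tilde A$ gives
the corresponding estimate for the inverses $\A(x,n)^{-1}$.

\subsection{Comparison with a periodic orbit}

We set $\gamma=\alpha\lambda$ and $c_0=Hc^\alpha$.

\begin{lemma}\label{telescope}
Suppose that $\delta=\dist(x,f^nx)<\delta_0$ and that $p$ closes the segment
$x,\dots,f^nx$. Then for every integer $k$ with $0\le k\le n/2$,
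\begin{multline*}
\|\A_x(n-k,k)-\A_p(n-k,k)\| \\
\le c_0\,\delta^\alpha\sum_{i=k}^{n-k-1}e^{-\gamma\min\{i,n-i\}}\,
\|\A_x(n-k,i+1)\|\,\|\A_p(i,k)\| .
\end{multline*}
\end{lemma}

\begin{proof}
Let $T_i=\A_x(n-k,i)\,\A_p(i,k)$. The difference to be estimated is
$T_k-T_{n-k}$, which is the sum over $k\le i<n-k$ of
$$
T_i-T_{i+1}=\A_x(n-k,i+1)\,\big[A(f^ix)-A(f^ip)\big]\,\A_p(i,k).
$$
By \eqref{closing}, the middle factor has norm at most
$c_0\,\delta^\alpha e^{-\gamma\min\{i,n-i\}}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{slow}}\label{proof-slow}

The sequence $M_n=\max_{x\in X}\|\A(x,n)\|$ is submultiplicative, so
$\beta=\lim\frac1n\log M_n$ exists by Fekete's lemma. We have to show that
$\beta\le0$. Suppose that $\beta>0$, and fix $q\in\N$ with
\begin{equation}\label{q}
q\beta\ge 2r+\gamma .
\end{equation}
Fix also a cover of $X$ by $N$ sets of diameter less than $\delta_0$. Now let
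$s>\beta$ be arbitrary. By the definition of $\beta$ there is a constant
$K=K(s)$ such that
\begin{equation}\label{apriori}
M_j\le Ke^{sj}\qquad\text{for all } j\ge0 .
\end{equation}

Take any $x\in X$ and $k\in\N$, and put $n=N(q+2)k$. One of the sets of the
cover contains $f^ix$ for more than $(q+2)k$ of the times $i=0,\dots,n$. Let
$t$ and $t+l$ be the first and the last of these times, and let $y=f^tx$.
Then $l\ge(q+2)k$ and $\dist(y,f^ly)<\delta_0$, so some point $p=f^lp$ closes
the segment $y,\dots,f^ly$. We consider the middle part of this segment, from
time $k$ to time $l-k$. Its length $h=l-2k$ satisfies $qk\le h\le n$.

Along the periodic orbit we have
$$
\A_p(l-k,k)=\A_p(l,l-k)^{-1}\,\A(p,l)\,\A_p(k,0)^{-1}.
$$
Since $2rk\le q\beta k-\gamma k\le sh-\gamma k$ by \eqref{q}, it follows that
\begin{equation}\label{middle-p}
\|\A_p(l-k,k)\|\le D\,e^{2rk}\le D\,e^{sh-\gamma k}.
\end{equation}
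Next we apply Lemma \ref{telescope} to the segment $y,\dots,f^ly$. The sum
has $h\le n$ terms. In each of them $\min\{i,l-i\}\ge k$, and the lengths of
the two products add up to $h-1$. Hence \eqref{apriori} gives
\begin{equation}\label{middle-y}
\|\A_y(l-k,k)-\A_p(l-k,k)\|\le c_0\,\delta_0^\alpha K^2\,n\,e^{sh-\gamma k}.
\end{equation}
Finally,
$$
\A(x,n)=\A_x(n,t+l-k)\;\A_y(l-k,k)\;\A_x(t+k,0),
$$
where the lengths of the two outer products add up to $n-h$. We estimate them
by \eqref{apriori}, and the middle one by \eqref{middle-p} and
\eqref{middle-y}. The resulting bound does not depend on $x$, so
$$
M_n\le K^2\,\big(D+c_0\,\delta_0^\alpha K^2\,n\big)\,e^{sn-\gamma k}
\qquad\text{for } n=N(q+2)k .
$$
Taking logarithms, dividing by $n$, and letting $k\to\infty$, we obtain
$$
\beta\le s-\frac{\gamma}{N(q+2)} .
$$
Since $N$ and $q$ do not depend on $s$, this is false for $s$ close enough to
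$\beta$. The contradiction proves Theorem \ref{slow}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{livsic} and Theorem \ref{bound}}
\label{proof-livsic}

Once the growth is known to be subexponential, Lemma \ref{telescope} can be
used with $k=0$. This gives the following estimate for almost closed
segments, from which we deduce both theorems.

\begin{proposition}\label{close}
Suppose that $\|\A(p,n)^{\pm1}\|\le D$ whenever $f^np=p$, $n\in\N$, where
$D\ge1$. Then there are $\delta_1\in(0,\delta_0]$ and $c_1>0$ such that if
$\delta=\dist(x,f^nx)<\delta_1$ and $p$ closes the segment $x,\dots,f^nx$,
then
$$
\|\A(x,n)^{\pm1}\|\le 2D+1\quad\text{and}\quad
\|\A(x,n)^{\pm1}-\A(p,n)^{\pm1}\|\le c_1\,\delta^\alpha .
$$
\end{proposition}

\begin{proof}
Let $\e=\gamma/3$. Theorem \ref{slow}, applied to $A$ and to $\tilde A$,
gives $c_\e$ such that
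$$
\|\A_w(j,i)\|\le c_\e\,e^{\e|j-i|}\qquad\text{for all } w\in X,\ i,j\in\Z .
$$
Write $B=\A(x,n)$ and $d_i=\min\{i,n-i\}$. The products
$$
\A_p(i,0)=\A_p(i,n)\,\A(p,n)\qquad\text{and}\qquad
\A_x(n,i+1)=B\,\A_x(0,i+1)
$$
can each be estimated using either side of the equality. Taking the better of
the two estimates, we get for $0\le i<n$
$$
\|\A_p(i,0)\|\le D\,c_\e\,e^{\e d_i}\qquad\text{and}\qquad
\|\A_x(n,i+1)\|\le(1+\|B\|)\,c_\e\,e^{\e(d_i+1)} .
$$
Since $2\e-\gamma=-\e$ and $\sum_i e^{-\e d_i}\le 2/(1-e^{-\e})$,
Lemma \ref{telescope} with $k=0$ yields
\begin{equation}\label{absorb}
\|B-\A(p,n)\|\le c_2\,\delta^\alpha\,(1+\|B\|),\qquad\text{where }\;
c_2=\frac{2c_0Dc_\e^2e^\e}{1-e^{-\e}} .
\end{equation}
Choose $\delta_1\in(0,\delta_0]$ with $c_2\delta_1^\alpha\le1/2$. For
$\delta<\delta_1$ we then have $\|B\|\le D+\frac12(1+\|B\|)$, that is,
$\|B\|\le2D+1$. Substituting this into \eqref{absorb} gives
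$\|B-\A(p,n)\|\le(2D+2)\,c_2\,\delta^\alpha$. The same argument for
$\tilde A$ gives the estimates for the inverses, and we keep the smaller
$\delta_1$ and the larger $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{livsic}]
Let $\Orb=\{f^nz\}_{n\in\Z}$ be a dense orbit, and define $C$ on $\Orb$ by
$C(f^nz)=\A(z,n)$. By \eqref{trivial} this is unambiguous even if $z$ is
periodic. We have $C(f^nu)\,C(u)^{-1}=\A(u,n)$ for all $u\in\Orb$ and
$n\in\Z$. In particular, \eqref{C} holds on $\Orb$. Of any two distinct
points of $\Orb$ one is a forward iterate of the other, so
Proposition \ref{close} and \eqref{trivial} give
\begin{equation}\label{ratio}
\|C(v)\,C(u)^{-1}-\Id\|\le c_1\dist(u,v)^\alpha
\quad\text{for } u,v\in\Orb \text{ with } \dist(u,v)<\delta_1 .
\end{equation}

By compactness, there is a finite set $F\subset\Orb$ such that every
$v\in\Orb$ is at distance less than $\delta_1$ from some $u\in F$. Writing
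$$
C(v)=\big[C(v)C(u)^{-1}\big]\,C(u)\qquad\text{and}\qquad
C(v)^{-1}=C(u)^{-1}\,\big[C(u)C(v)^{-1}\big],
$$
we see from \eqref{ratio} that $\|C(v)^{\pm1}\|\le L$ for some constant $L$
and all $v\in\Orb$. Using \eqref{ratio} once more, we get
$$
\|C(v)-C(u)\|\le L\,c_1\dist(u,v)^\alpha
\quad\text{for } u,v\in\Orb \text{ with } \dist(u,v)<\delta_1 .
$$
For the other pairs $u,v\in\Orb$ the left side is at most
$2L\delta_1^{-\alpha}\dist(u,v)^\alpha$. Thus $C$ is $\alpha$-H\"older on
$\Orb$, and by \eqref{inverse} so is $u\mapsto C(u)^{-1}$. Both functions
extend to $\alpha$-H\"older matrix-valued functions on $X$. By continuity the
extensions are inverse to each other at every point, and \eqref{C} holds on
all of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We erase loops, as one does for a path in a finite graph. Cover $X$ by $N_1$
sets of diameter less than the number $\delta_1$ of Proposition \ref{close},
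and let $E=(2D+1)e^r$. We show by induction on $j$ that $\|\A(x,n)\|\le E^j$
whenever $n\ge0$ and the points $f^ix$, $0\le i<n$, are covered by $j$ of
these sets. This is clear for $n=0$, which includes the case $j=0$. If
$n\ge1$, let $U$ be one of the $j$ sets that contains $x$, and let $t<n$ be
the last time with $f^tx\in U$. Then
$$
\A(x,n)=\A(f^{t+1}x,n-t-1)\;A(f^tx)\;\A(x,t).
$$
The right factor is $\Id$ if $t=0$, and otherwise has norm at most $2D+1$ by
Proposition \ref{close}. The middle factor has norm at most $e^r$. The left
factor has norm at most $E^{j-1}$, since the points $f^ix$, $t<i<n$, avoid
$U$. This completes the induction, and so $\|\A(x,n)\|\le E^{N_1}$ for all
$x\in X$ and $n\ge0$. The same argument for $\tilde A$ bounds the inverses,
and hence also the values of the cocycle at negative times.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

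\end{document}
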